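\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\rU}{\rho_{\mathrm U}}
\newcommand{\rM}{\rho_{\mathrm M}}
\newcommand{\rA}{\rho_{\mathrm A}}

\title{Sharp Second-Best Welfare in\\ Constrained and Combinatorial Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
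\maketitle

\begin{abstract}
Which markets lose no more welfare to private information than one buyer
and one seller do? Liu, Qin, and Wang found the sharp bilateral ratio of
second-best to first-best welfare: $\rU\simeq0.8883$ in general, and
$\rM\simeq0.9114$ for a buyer with monotone hazard rate (MHR). They carried
both constants to matching markets with scalar values, the second only in
the absence of additional feasibility constraints.
We prove that $\rM$ holds under every downward-closed matching constraint,
which answers their open question. We also prove that $\rU$ holds in
unconstrained markets with gross-substitutes buyers, including assignment
markets with item-dependent values.
The bilateral constant fails in larger classes, and we determine what
replaces it. For additive buyers under downward-closed feasibility, the
sharp ratio is an explicit constant $\rA\simeq0.799$. It is $1-1/e$ for XOS
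buyers and $1/2$ for subadditive buyers. The lower bounds allow arbitrary
seller priors with finite means. All but the additive bound hold with
dominant strategies and ex post individual rationality, with the budget
balanced in expectation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:introduction}
Several sellers each hold an item, and several buyers have values for
bundles of these items. A planner who knew all the values would reassign the
items efficiently and obtain the \emph{first-best} welfare $W_{\FB}$. When
values are private, trade must be truthful, voluntary, and self-financing.
Myerson and Satterthwaite~\cite{MS83} proved that these demands conflict
with efficiency already for one item. The most welfare that respects them is
the \emph{second best}, $W_{\SB}$. If $A$ is the sellers' expected value for
their own items, and $G$ and $G_{\SB}$ are the first-best and second-best
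gains from trade, then
\[
 W_{\FB}=A+G,\qquad W_{\SB}=A+G_{\SB}.
\]

For gains from trade, the worst-case ratio has so far been insensitive to
market structure. It is $1/2$ for a single pair~\cite{LQRW26}, for matching
markets~\cite{BLWZ26,LQW26a}, and for multidimensional additive
markets~\cite{BCWWX26}. For welfare, Liu, Qin, and Wang~\cite{LQW26b}
determined the bilateral ratios
\[
 \rU\simeq.8882516903\quad\text{(arbitrary priors)},\qquad
 \rM\simeq.9113893681\quad\text{(MHR buyer)},
\]
and extended them to matching markets under two restrictions. Each buyer
must have the same value for all compatible items. For $\rM$, every matching
of the compatibility graph must also be feasible.

We remove the second restriction and determine the cost of removing the
first. Item-dependent values cost nothing as long as the items remain
substitutes. Beyond that point welfare behaves differently from gains: the
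sharp ratio falls strictly, even for additive markets.

\subsection{Main Results}
An outcome assigns some of the items to buyers, and must belong to a
downward-closed family $\cF$. The market is \emph{ordinary} if every
assignment is feasible. It is a \emph{scalar matching market} if $\cF$
consists of matchings and each buyer has a single value for being served.
Types are independent across agents, nonnegative, and have finite means. One
buyer's values for different bundles may be arbitrarily correlated.

As in~\cite{LQW26b}, second best is a supremum over mechanisms that are
Bayesian incentive compatible (BIC), interim individually rational (IR), and
ex ante weakly budget balanced (WBB). We call a mechanism \emph{dominant} if
it is dominant-strategy incentive compatible and ex post IR, in expectation
over its own coins.

\begin{theorem}[Sharp welfare ratios]\label{thm:main}
With no restriction on the sellers' priors, the infimum of $W_{\SB}/W_{\FB}$
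equals
\begin{enumerate}[label=(\roman*)]
\item $\rM$ over downward-closed scalar matching markets with MHR buyers;
\item $\rU$ over ordinary markets with gross-substitutes buyers;
\item $\rA$ over downward-closed markets with additive buyers, where $\rA$
is the largest $\rho\in(0,1)$ such that
\begin{equation}\label{eq:rhoA}
 \rho\,(1-a)\int_0^1\bigl[z(1-\rho z)\bigr]^{-a}\dd z\le1
 \quad\text{for every }a\in(0,1);
\end{equation}
\item $1-1/e$ over markets with XOS buyers;
\item $1/2$ over markets with subadditive buyers.
\end{enumerate}
In (iv) and (v), ordinary and downward-closed markets have the same infimum.
The lower bounds in (i), (ii), (iv), and (v) persist when second best is
restricted to dominant mechanisms.
\end{theorem}

Appendix~\ref{app:constant} proves $.79<\rA<.8$; numerically,
$\rA\simeq.799$. Part (i) settles the question left open in the conclusion
of~\cite{LQW26b}. Part (ii) includes unit-demand buyers with arbitrary value
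vectors. The lower bound in (iii) also allows additive sellers who own
several items with correlated costs. So do those in (iv) and (v), for finite
priors and BIC mechanisms. The usual conversion for independent
types~\cite{BN09} turns WBB into exact budget balance at every profile. It
preserves BIC and interim IR, though not dominance.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Buyers & Feasibility & Earlier guarantee & Sharp ratio\\
\midrule
Scalar, MHR & downward-closed matchings & $\rU$ \cite{LQW26b} & $\rM\simeq.911$\\
Gross substitutes & ordinary & $1/2$ \cite{DFL21} & $\rU\simeq.888$\\
Additive & downward-closed & $1/2$ \cite{BCWWX26} & $\rA\simeq.799$\\
XOS & downward-closed & $1/2$ \cite{DFL21,BK21} & $1-1/e$\\
Subadditive & downward-closed & $1/2$ \cite{DFL21} & $1/2$\\
\bottomrule
\end{tabular}
\caption{Worst-case values of $W_{\SB}/W_{\FB}$. The third column lists the
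best earlier lower bounds known to us; in the last two rows we quote them
for ordinary markets.}
\end{table}

The first three ratios come from a finer statement. For a mechanism $\cM$,
let $G(\cM)$ be its expected gains from trade and $\Lambda(\cM)$ its expected
budget surplus. Define
\[
 V_\alpha=\sup\{G(\cM)+\alpha\Lambda(\cM):\cM\text{ is BIC and interim IR}\}.
\]
Following~\cite{LQW26b}, we study inequalities of the form
\begin{equation}\label{eq:affine}
 V_\alpha+\kappa A\ge\beta G.
\end{equation}
A welfare ratio of $\rho$ corresponds to $(\beta,\kappa)=(\rho,1-\rho)$ at
every multiplier $\alpha$.

\begin{theorem}[Affine inequalities]\label{thm:affine}
Fix $\alpha>0$, $0<\beta\le1$, and $\kappa\ge0$. Put $a=\alpha/(1+\alpha)$,
$k=1-a$, and $\xi=\beta/(\beta+\kappa)$.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{eq:affine} holds for all bilateral instances with an MHR
buyer and a finitely supported seller, then it holds for all downward-closed
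scalar matching markets with MHR buyers.
\item If \eqref{eq:affine} holds for all finitely supported bilateral
instances, then it holds for all ordinary markets with gross-substitutes
buyers.
\item Inequality \eqref{eq:affine} holds for all downward-closed markets with
additive buyers if and only if $\beta\,\Theta(a,\xi)\le1$, where
\[
 \Theta(a,\xi)=k\int_0^1\bigl[z(1-\xi z)\bigr]^{-a}\dd z.
\]
\end{enumerate}
The conclusions of (i) and (ii) hold with $V_\alpha$ restricted to dominant
mechanisms.
\end{theorem}

Part (ii) also has a consequence for gains. Take $(\beta,\kappa)=(1/2,0)$,
where the premise is the theorem of~\cite{LQRW26}. Then dominant WBB
mechanisms obtain half of the first-best gains, up to an arbitrarily small
error, in every ordinary gross-substitutes market.

\subsection{Technical Overview}
\paragraph{Nested tails.}
Under a feasibility constraint, first best uses an edge on an upper tail of
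buyer values, and this tail shrinks as the seller's cost rises. Each tail is
MHR, so it has a bilateral certificate valid at every seller cost. A running
minimum of these certificates fits inside all the tails. Taking the minimum
can only reduce the seller's information rent.

\paragraph{Random markups.}
For gross substitutes, we turn the bilateral theorem into a random markup of
each seller's cost, and run a VCG auction with the markups as reserves. Each
seller then faces one effective buyer, whose value is the threshold for
selling that item. Two submodularity inequalities show that the bilateral
guarantees add up without loss.

\paragraph{Partial transport.}
For additive buyers, we activate each buyer with probability $x$ and each
seller with probability $y$. Transport prices make this truthful. The gains
and surplus of the market then have the same form as those of two posted
prices in bilateral trade. Integration along the curve $x=z^a$,
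$y=(1-\xi z)^a$ produces $\Theta$.

\paragraph{Block markets.}
The additive and XOS upper bounds come from one construction. Sellers form
large blocks, and a buyer benefits from only one block. First best sorts the
buyers among the blocks and puts every endowment to use. Seller scores
concentrate within each block, so choosing among blocks adds almost nothing
to the Lagrangian.

\subsection{Related Work}
The closest work is~\cite{LQW26b}. We take its two bilateral constants as
given, including their computer-assisted evaluation. We also borrow its
affine formulation, its power-law priors, and its device of charging each
endowment once. The companion paper~\cite{LQW26a} uses minimax to obtain
typewise certificates, and composes them along first-best edges in the
manner of~\cite{BRTW26}. Section~\ref{sec:mhr} follows that plan with the
two sides exchanged. Our minimax step varies the seller's prior, so the
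buyer never leaves the MHR class.

Bergemann, Cai, Wang, Wu, and Xu~\cite{BCWWX26} prove the half guarantee for
gains in additive markets with finite priors. They read dual flows as Markov
chains, stop the two sides at antithetic times, and thin the trades. Bei,
Li, Wu, and Zhou~\cite{BLWZ26} use a related random contraction of scalar
ranks. At $\kappa=0$, our curve is the antithetic coupling, and
$\Theta(a,1)$ gives the beta integral found in both papers. The new
ingredients are the deformation of the curve that accounts for the
endowment, a primal construction for general priors, and the matching upper
bound. Transport to surrogate types goes back to~\cite{HKM11,BH11}. Under
dominant strategies, \cite{BLWZ26} obtains a quarter of the first-best gains
for one unit-demand buyer with independent item values;
Theorem~\ref{thm:affine}(ii) raises this to a half.

For welfare with combinatorial buyers, constant guarantees appear
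in~\cite{BD14,CBG20}. D\"utting et al.~\cite{DFL21} reach $1/2$ for
subadditive buyers from one sample per seller, and show that deterministic
single-sample mechanisms cannot do better. Our contribution in that class is
that full knowledge of the priors and Bayesian incentives do not help. Braun
and Kesselheim~\cite{BK21} obtain $1/2$ for XOS buyers through posted
prices. These mechanisms combine dominant strategies with a budget
constraint at every profile, which ours do not. The reserve auction we use
appears in~\cite{BD14,DFL21}. With virtual costs as reserves, it is a
combinatorial version of the buyer-offering mechanism of~\cite{BCWZ17}. Our
analysis of it uses the quantile density from the bilateral $1-1/e$
guarantee of Blumrosen and Dobzinski~\cite{BD21}.

\paragraph{Organization.}
Section~\ref{sec:model} collects the common tools.
Sections~\ref{sec:mhr}--\ref{sec:xos} prove the lower bounds.
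Section~\ref{sec:upper} builds the extremal markets and completes both
theorems. Appendix~\ref{app:constant} encloses $\rA$.

\section{Preliminaries}\label{sec:model}
We fix notation and quote the bilateral results. We then record budget
duality, an envelope bound, and the properties of one auction.

Let $I$ and $J$ be finite sets of buyers and sellers. Seller $j$ has value,
or cost, $s_j\ge0$ for item $j$. Buyer $i$ has a nondecreasing valuation
$b_i:2^J\to\R_+$ with $b_i(\emptyset)=0$. Types are independent and Borel,
and $s_j$ and $b_i(J)$ are integrable. An outcome is a set
$X\subseteq I\times J$ that uses each item at most once, and $X_i$ is the
bundle of buyer $i$. The family $\cF$ is nonempty and closed under taking
subsets. For a price vector $p$, write
\[
 b(X)=\sum_ib_i(X_i),\qquad p(X)=\sum_{(i,j)\in X}p_j,\qquad
 H(b,p)=\max_{X\in\cF}\{b(X)-p(X)\}.
\]
Then $A=\sum_j\E s_j$ and $G=\E H(b,s)$. Utilities are quasilinear and are
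measured relative to no trade. Transfers are integrable and may have either
sign. Ratios are taken over instances with $A+G>0$.

A valuation is \emph{subadditive} if $b_i(T\cup T')\le b_i(T)+b_i(T')$, and
\emph{XOS} if it is a maximum of nonnegative additive functions. It is
\emph{gross substitutes} if, whenever some prices rise, the items of a
demanded bundle whose prices did not change remain together in a demanded
bundle~\cite{KC82}. Every valuation in this paper is subadditive. In a
scalar matching market, $b_i(T)=B_i$ for all nonempty $T$. As
in~\cite{LQW26b}, $B_i$ is \emph{MHR} if $B_i=g(E)$, where
$E\sim\operatorname{Exp}(1)$ and $g$ is nonnegative, continuous,
nondecreasing, and concave. Such a prior has no atom except possibly at its
largest value.

\begin{proposition}[Bilateral inputs]\label{prop:inputs}
Consider one buyer and one seller.
\begin{enumerate}[label=(\alph*)]
\item \cite[Theorem~1.1]{LQW26b} The infimum of $W_{\SB}/W_{\FB}$ is $\rU$.
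Over MHR buyers and arbitrary sellers it is $\rM$.
\item \cite[Lemmas~2.1 and~2.2]{LQW26a} For finite priors, $V_\alpha$ is
attained by a deterministic rule that is monotone in both reports and trades
only when value exceeds cost. On a trade, the buyer pays her lowest winning
support value and the seller receives her highest winning support cost.
\end{enumerate}
\end{proposition}

\subsection{Budget Duality and Envelope Bounds}
Throughout, $a=\alpha/(1+\alpha)$ and $k=1-a$.

\begin{lemma}[Budget duality]\label{lem:duality}
Every market with subadditive buyers satisfies
$G_{\SB}=\inf_{\alpha>0}V_\alpha$. The same holds when both sides are
restricted to dominant mechanisms.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:duality}]
Clearly $G_{\SB}\le V_\alpha$. IR gives $\Lambda(\cM)\le G(\cM)$, so
$0\le V_\alpha\le(1+\alpha)V_0\le(1+\alpha)G$. This settles the case $G=0$,
and shows that allowing $\alpha=0$ does not change the infimum.

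Let $G>0$. By subadditivity and downward closure, there are a feasible pair
$(i,j)$ and rationals $c<c'$ with $\Prb(s_j<c,\ b_i(\{j\})>c')>0$. Posting
$c$ to $j$ and $c'$ to $i$ is a dominant mechanism with positive surplus.

The pairs $(\Lambda(\cM),G(\cM))$ form a convex set, because mechanisms can
be mixed. This set misses $(0,\infty)\times(G_{\SB},\infty)$. Separation
gives a nonzero $(\nu_1,\nu_2)\ge0$ with
$\nu_1\Lambda(\cM)+\nu_2G(\cM)\le\nu_2G_{\SB}$ for all $\cM$. The posted
prices rule out $\nu_2=0$, and hence $V_{\nu_1/\nu_2}\le G_{\SB}$.
\end{proof}

In particular,
\begin{equation}\label{eq:ray}
 W_{\SB}\ge\rho W_{\FB}\quad\Longleftrightarrow\quad
 V_\alpha+(1-\rho)A\ge\rho G\ \text{ for all }\alpha>0.
\end{equation}
To bound $V_\alpha$ from above, let $U$ denote an agent's interim utility.
The surplus equals the gains minus the total utility, so
\begin{equation}\label{eq:rent}
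 k\,[G(\cM)+\alpha\Lambda(\cM)]=G(\cM)-a\sum_{\text{agents}}\E U.
\end{equation}

\begin{lemma}[Score bound]\label{lem:score}
Suppose an agent's type is a function of a uniform quantile $q\in(0,1)$. Let
$v_q(X)$ be her value for the outcome $X$, or minus her cost. Assume that it
is nonincreasing and locally Lipschitz in $q$ for each $X$. In every BIC,
interim-IR mechanism,
\[
 \E v_q(X)-a\E U\le\E\bigl[v_q(X)+aq\,\partial_qv_q(X)\bigr].
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:score}]
By BIC, $U(q)$ is the maximum over reports of the expected value of $v_q(X)$
less the payment, and the truthful report attains it. Hence $U$ is locally
Lipschitz, and $U'(q)=\E[\partial_qv_q(X)\mid q]\le0$ almost everywhere. IR
gives $U(q)\ge-\int_q^1U'$. By Tonelli's theorem, $\E U\ge-\E[qU'(q)]$.
\end{proof}

We call $f(q)+aqf'(q)$ the \emph{score} of a function $f$ of the quantile.

\subsection{Reserve Auctions and Rounding}
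Given reserves $p\in(\R\cup\{\infty\})^J$, the \emph{reserve auction} selects
the first maximizer of $b(X)-p(X)$ in a fixed order on $\cF$.

\begin{lemma}[Reserve auctions]\label{lem:auction}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If the reserves do not depend on the buyers' reports, there are
payments that are dominant for the buyers and sum to at least $p(X)$.
\item Let $p\ge0$, and fix $b$ and $p_{-j}$. There is a threshold
$\tau_j\in[0,\sum_ib_i(J)]$ such that
\begin{equation}\label{eq:threshold}
 H(b,p)=H(b,(\infty,p_{-j}))+(\tau_j-p_j)_+.
\end{equation}
Item $j$ is sold if $p_j<\tau_j$ and unsold if $p_j>\tau_j$. The selected
outcome is the same at all $p_j$ for which it is sold.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:auction}]
Let $H_{-i}$ be the maximum over feasible outcomes with $X_i=\emptyset$.
Charge buyer $i$ the VCG payment $b_i(X_i)-H+H_{-i}$, which leaves her
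utility $H-H_{-i}\ge0$. Deleting her bundle from $X$ is feasible, so
$H_{-i}\ge H-b_i(X_i)+\sum_{j\in X_i}p_j$. This proves (a).

For (b), changing $p_j$ shifts the objective equally on all outcomes that
sell $j$, and leaves the others unchanged. The best outcome in each of the
two groups is therefore fixed. Let $\tau_j$ be the positive part of the
difference of their objectives at $p_j=0$, or zero if $j$ cannot be sold.
\end{proof}

If $p_j$ is a nondecreasing function of seller $j$'s report alone, paying
her the supremum of her winning reports on a sale makes the auction dominant
for her too.

General seller priors are handled on a grid $c_h=h\delta$, $0\le h\le m$,
with top point $K=m\delta$. Let $\hat s_j$ be the least grid point that is
at least $s_j$, and let $\hat s_j=\infty$ if $s_j>K$. Then
\begin{equation}\label{eq:rounding}
 \hat A:=\sum_j\E[\hat s_j;\ \hat s_j<\infty]\le A+|J|\delta,\qquad
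 \hat G:=\E H(b,\hat s)\longrightarrow G
\end{equation}
as $\delta\to0$ and $K\to\infty$. The limit follows from dominated
convergence.

\section{Sharp Welfare for MHR Buyers}\label{sec:mhr}
This section proves Theorem~\ref{thm:affine}(i), and we assume its bilateral
premise throughout. We construct certificates for one buyer tail, combine
them across nested tails, and place them on the first-best edges.

\subsection{Typewise Certificates}
An MHR buyer has descending quantile function $B(q)=g(-\log q)$. Its score
$u(q)=(g-ag')(-\log q)$ is nonincreasing in $q$. Hence
\[
 C(x)=\int_0^xu(q)\dd q=k\int_0^xB(q)\dd q+axB(x),\qquad C(0)=0,
\]
is concave and continuous on $[0,1]$. For a vector
$\eta=(\eta_0,\dots,\eta_m)$ and a tail mass $\gamma\in[0,1]$, put
\[
 D_h(\eta)=\frac1k\Bigl[C(\eta_h)-c_h\eta_h-a\delta\sum_{l>h}\eta_l\Bigr],
 \qquad Q_h(\gamma)=\int_0^\gamma(B(q)-c_h)_+\dd q.
\]
Here $D_h$ is the Lagrangian at cost $c_h$ of the rule that serves the top
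buyer mass $\eta_l$ at each cost $c_l$.

\begin{lemma}[One tail]\label{lem:tail}
For every $\gamma\in[0,1]$ there is a vector
$\gamma\ge\eta_0\ge\dots\ge\eta_m\ge0$ such that
\[
 D_h(\eta)\ge\beta Q_h(\gamma)-\kappa\gamma c_h\qquad(0\le h\le m).
\]
It can be chosen as a Borel function of $\gamma$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:tail}]
The case $\gamma=0$ is trivial. Otherwise, consider the buyer with quantile
function $B(\gamma q)$. Her value is $g(E-\log\gamma)$, so she is MHR. Pair
her with a seller who has positive masses $f_0,\dots,f_m$ on the grid.

Take any BIC, interim-IR mechanism for this pair, and write the seller's
interim trade probability at $c_h$ as $\eta_h/\gamma$. The seller's
constraints make $\eta$ nonincreasing, and give type $c_h$ a utility of at
least $\delta\sum_{l>h}\eta_l/\gamma$. The buyer's score $u(\gamma q)$ is
nonincreasing. Its integral against any service rule of mass
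$\eta_h/\gamma$ is therefore at most $C(\eta_h)/\gamma$. By
\eqref{eq:rent}, Lemma~\ref{lem:score}, and the premise,
\[
 \max_\eta\sum_hf_hD_h(\eta)\ \ge\ \gamma V_\alpha\ \ge\
 \sum_hf_h\bigl[\beta Q_h(\gamma)-\kappa\gamma c_h\bigr].
\]
The maximum is over the compact convex set of vectors in the statement. By
continuity, the outer inequality holds for every probability vector $f$.
Each $D_h$ is concave, so the minimax theorem gives one $\eta$ that works
for all $h$. The valid pairs $(\gamma,\eta)$ form a compact set, so the
lexicographically least choice is Borel.
\end{proof}

\begin{lemma}[Nested tails]\label{lem:nested}
Let $1\ge\gamma_0\ge\dots\ge\gamma_m\ge0$. There is a nonincreasing vector
$\eta\ge0$, Borel in these masses, such that
\[
 \eta_h\le\gamma_h,\qquad
 D_h(\eta)\ge\beta Q_h(\gamma_h)-\kappa\gamma_0c_h\qquad(0\le h\le m).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:nested}]
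Let $\eta^{(r)}$ be the vector of Lemma~\ref{lem:tail} for $\gamma_r$, and
set
\[
 \eta_h=\min_{r\le h}\eta^{(r)}_h.
\]
This vector is nonincreasing, and $\eta_h\le\eta^{(h)}_h\le\gamma_h$. Fix
$h$, and let $r\le h$ attain the minimum. Then $\eta_h=\eta_h^{(r)}$, while
$\eta_l\le\eta^{(r)}_l$ for every $l>h$. Since
$\gamma_h\le\gamma_r\le\gamma_0$,
\[
 D_h(\eta)\ge D_h(\eta^{(r)})\ge\beta Q_h(\gamma_r)-\kappa\gamma_rc_h
 \ge\beta Q_h(\gamma_h)-\kappa\gamma_0c_h.\qedhere
\]
\end{proof}

\subsection{Composition and Endowment Charges}
For $x\in(0,1]$ and a buyer report $v$, define
\[
 w_x(v)=\ind_{\{v\ge B(x)\}}\,\frac{x}{\Prb(B\ge B(x))},\qquad w_0=0.
\]
The fraction equals one unless $B(x)$ is the top atom, so $w_x(v)$ is
nondecreasing in both $x$ and $v$. This rule serves the top mass $x$ of the
buyer and generates expected value $\int_0^xB$.

\begin{proof}[Proof of Theorem~\ref{thm:affine}(i)]
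Let $M^*$ be the matching selected by the reserve auction at reserves
$\hat s$. With the other reports fixed, an agent's winning reports form a
half-line on which $M^*$ is constant. For sellers this is
Lemma~\ref{lem:auction}(b), and the same argument applies to scalar buyers.
By downward closure, each selected edge satisfies $B_i\ge\hat s_j$.

\emph{Allocation.}
Fix an edge $e=(i,j)$ and the reports $\omega$ of all other agents. Let
$Z_h$ be the set of reports of $i$ for which $e\in M^*$ when
$\hat s_j=c_h$. These are upper sets with $Z_0\supseteq\dots\supseteq Z_m$.
Apply Lemma~\ref{lem:nested} to buyer $i$ and the masses
$\gamma_h=\Prb(B_i\in Z_h)$. If $e\in M^*$ and $\hat s_j=c_h$, execute $e$
with probability $w_{\eta_h}(B_i)$. The result is a subset of $M^*$ and is
therefore feasible.

We claim that $B_i\in Z_h$ almost surely whenever $w_{\eta_h}(B_i)>0$. If
$B(\eta_h)$ is not an atom, this follows from $\eta_h\le\gamma_h$. Otherwise
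it is the top value, which lies in every upper set of positive probability.
Thus, given $\omega$ and $\hat s_j=c_h$, the edge serves exactly the top
buyer mass $\eta_h$.

\emph{Payments.}
On an agent's winning reports, the edge, $\omega$, and the vector $\eta$ do
not change. Her service probability is therefore monotone, and the envelope
payments of~\cite{Mye81} make the mechanism dominant. A buyer's service has
a single step, at a value of at least $B(\eta_h)$, so she pays at least this
much per unit of trade. A seller whose service probabilities on the grid are
$y_0,\dots,y_m$ receives $c_hy_h+\delta\sum_{l>h}y_l$ when $\hat s_j=c_h$.
This receipt is linear in the service and splits over her edges.

Given $\omega$ and $\hat s_j=c_h\ge s_j$, the contribution of $e$ to
$G(\cM)+\alpha\Lambda(\cM)$ is thus at least
\[
 \int_0^{\eta_h}B-c_h\eta_h
 +\alpha\Bigl[\eta_hB(\eta_h)-c_h\eta_h-\delta\sum_{l>h}\eta_l\Bigr]
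 =D_h(\eta)\ge\beta Q_h(\gamma_h)-\kappa\gamma_0c_h.
\]

\emph{Charging.}
Average over $\omega$ and $\hat s_j$, and sum over edges. The terms
$Q_h(\gamma_h)$ add up to $\hat G$. The mass $\gamma_0$ does not depend on
$s_j$, and its expectation is the probability that $e\in M^*$ when $j$
reports zero. These probabilities sum to at most one over the edges at $j$.
The charges therefore total at most $\kappa\hat A$, and
$V_\alpha\ge\beta\hat G-\kappa\hat A$. Now apply \eqref{eq:rounding}.
\end{proof}

This proof relies on a buyer keeping her partner as her report changes.
Item-dependent values destroy that property, so the next section composes
bilateral certificates through prices.

\section{Sharp Welfare for Gross Substitutes}\label{sec:gs}
We assume the premise of Theorem~\ref{thm:affine}(ii). The first step
extracts, for each seller, a random reserve that works against every buyer
value.

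\subsection{Random Markups}
A \emph{markup} is a nondecreasing function
$\pi:\R_+\to\{c_0,\dots,c_m,\infty\}$ that depends only on $\hat s$ and
satisfies $\pi(s)\ge s$. There are finitely many markups. Write
$R_\pi(c)=\sup\{s:\pi(s)\le c\}$, with $\sup\emptyset=0$.

\begin{lemma}[Markup certificate]\label{lem:markup}
For every seller prior there is a random markup $\pi$, independent of $s$,
such that every grid point $c$ satisfies
\begin{equation}\label{eq:markup}
 \E\Bigl[\ind_{\{\pi(s)\le c\}}\bigl(c-s+\alpha[\pi(s)-R_\pi(c)]\bigr)\Bigr]
 \ge\beta\E(c-s)_+-\kappa\E s-(\beta+\kappa)\delta.
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:markup}]
By the finite minimax theorem, it suffices to fix a distribution of $c$ on
the grid and find one markup that satisfies \eqref{eq:markup} on average.
Consider the finite bilateral instance with buyer value $c$ and seller cost
$\tilde s=\min\{\hat s,K+\delta\}$. Take the optimizer in
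Proposition~\ref{prop:inputs}(b).

Given $s$, find the least support cost that is at least $s$, and let
$\pi(s)$ be the least support value that trades with this cost. Put
$\pi(s)=\infty$ if either does not exist. The optimizer is monotone and
trades only when value exceeds cost, so $\pi$ is a markup. Almost surely,
the optimizer trades exactly when $\pi(s)\le c$. In that event the buyer
pays $\pi(s)$, the seller receives $R_\pi(c)$, and $s\le\tilde s$.

The average left side of \eqref{eq:markup} is therefore at least the value
$V_\alpha$ of this instance. By the premise, that value is at least
$\beta\E(c-\tilde s)_+-\kappa\E\tilde s$. Finally, $\tilde s\le s+\delta$.
\end{proof}

\subsection{Composition by Submodularity}
In an ordinary market, $H(b,p)=\max_T\{\bar b(T)-\sum_{j\in T}p_j\}$, where
$\bar b(T)$ is the value of the best division of $T$ among the buyers. We
use two classical facts. If every $b_i$ is gross substitutes, then so is
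$\bar b$~\cite{LLN06,Mur03}. The indirect utility of a gross-substitutes
valuation is submodular in prices~\cite{AM02}. Thus the gain in $H$ from
lowering one price is nondecreasing in the other prices. Infinite prices
cause no difficulty, since they act like any price above $\sum_ib_i(J)$.

\begin{lemma}[Threshold decomposition]\label{lem:submodular}
Let $H(b,\cdot)$ be submodular, let $0\le s\le p$, and let $\tau_j$ be the
threshold of item $j$ at $(b,p_{-j})$. For $0\le\beta\le1$,
\[
 H(b,p)\ge\beta H(b,s)+\sum_j\bigl[(\tau_j-p_j)_+-\beta(\tau_j-s_j)_+\bigr].
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:submodular}]
Lower the prices from $p$ to $s$ one at a time. When price $j$ falls, the
others are at most $p_{-j}$. Submodularity and \eqref{eq:threshold} give
\[
 H(b,p)\ge H(b,s)-\sum_j\bigl[(\tau_j-s_j)_+-(\tau_j-p_j)_+\bigr].
\]
Next lower the prices from $\infty$ to $p$. The others are now at least
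$p_{-j}$ when price $j$ falls, so
\[
 H(b,p)\ge\sum_j(\tau_j-p_j)_+.
\]
Add the two inequalities with weights $\beta$ and $1-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}(ii)]
Draw independent markups $\pi_j$ from Lemma~\ref{lem:markup}, and run the
reserve auction with $p_j=\pi_j(s_j)$. This mechanism is dominant. Let $x_j$
indicate that item $j$ is sold, and let $R_j$ be its seller's threshold
receipt. Terms multiplied by $x_j$ are read as zero when $x_j=0$.

The buyers pay at least $p(X)$. Hence the realized gains plus $\alpha$ times
the realized surplus are at least
\[
 H(b,p)+\sum_jx_j\bigl[p_j-s_j+\alpha(p_j-R_j)\bigr].
\]
Apply Lemma~\ref{lem:submodular} and use
$(\tau_j-p_j)_+=x_j(\tau_j-p_j)$. The expression is at least
\begin{equation}\label{eq:gs-sum}
 \beta H(b,s)+\sum_j\Bigl\{x_j\bigl[\tau_j-s_j+\alpha(p_j-R_j)\bigr]
 -\beta(\tau_j-s_j)_+\Bigr\}.
\end{equation}

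Fix $j$ and condition on $(b,p_{-j})$. This determines $\tau_j$ and leaves
the law of $(s_j,\pi_j)$ unchanged. If the item is unsold even at reserve
zero, then $\tau_j=0$ and the term in braces vanishes. Otherwise, let $c$ be
the largest grid reserve at which it is sold. Then
\[
 x_j=\ind_{\{\pi_j(s_j)\le c\}},\qquad R_j=R_{\pi_j}(c),\qquad
 0\le\tau_j-c\le\delta+(\tau_j-K)_+.
\]
By \eqref{eq:markup}, in either case the term in braces has conditional
expectation at least
\[
 -\kappa\E s_j-(2\beta+\kappa)\delta-\beta(\tau_j-K)_+.
\]
The thresholds are bounded by the integrable variable $\sum_ib_i(J)$. Take
expectations in \eqref{eq:gs-sum}, and let $\delta\to0$ and $K\to\infty$.
This gives $V_\alpha\ge\beta G-\kappa A$.
\end{proof}

The proof allows the buyers to be correlated with one another. It also
applies to any downward-closed market in which $H(b,\cdot)$ is submodular.
General constraints can make items complements, and we turn to that case
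next.

\section{Sharp Welfare for Additive Buyers}\label{sec:additive}
This section proves sufficiency in Theorem~\ref{thm:affine}(iii). The
argument treats both sides alike, so we allow a seller to own several items,
with additive and arbitrarily correlated costs. Every type is then a
nonnegative vector indexed by items.

\subsection{Transport Prices}
Let $(Z_\ell)_{\ell\in L}$ be finitely many integrable functions of one
agent's type. They are her payoffs from a set of \emph{labels}. Let $f$ be a
positive probability vector on $L$. An \emph{assignment of level $x$} gives
each type measurable probabilities $\sigma_\ell\ge0$ such that
$\sum_\ell\sigma_\ell\le1$ and $\E\sigma_\ell=xf_\ell$. With the remaining
probability the agent takes a null option $0$, which has payoff and price
zero. Define
\[
 \phi(x)=\sup\Bigl\{\E\sum_\ell\sigma_\ell Z_\ell:
 \sigma\text{ has level }x\Bigr\},\qquad0\le x\le1.
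\]
This function is bounded, and it is concave because assignments can be
mixed.

\begin{lemma}[Supporting prices]\label{lem:transport}
For $0<x<1$ there are prices $P\in\R^L$ and an assignment of level $x$ in
which every type receives only options that maximize payoff minus price.
This assignment attains $\phi(x)$, and $f\cdot P$ is a supergradient of
$\phi$ at $x$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Let $U_P=\max_\ell(Z_\ell-P_\ell)_+$. The convex function
$P\mapsto\E U_P+xf\cdot P$ is at least
\[
 (1-x)\max_\ell(-P_\ell)_++x\sum_\ell f_\ell(P_\ell)_+-\E\max_\ell|Z_\ell|,
\]
so it has a minimizer $P$. Let $O\subseteq L\cup\{0\}$ be the random set of
best options at $P$. For $d\in\R^L$, put $d_0=0$. The derivative in
direction $-d$ is nonnegative, and dominated convergence turns this into
\[
 xf\cdot d\le\sum_T\Prb(O=T)\max_{\ell\in T}d_\ell.
\]
The right side is the support function of
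$\sum_T\Prb(O=T)\operatorname{conv}\{\mathbf e_\ell:\ell\in T\}$, where the
$\mathbf e_\ell$ are unit vectors and $\mathbf e_0=0$. Hence $xf$ lies in
this set. Its representation provides a lottery on each $T$, and these
lotteries form the required assignment.

Every assignment of level $x'$ has expected payoff at most
$\E U_P+x'f\cdot P$. Ours attains this bound at $x'=x$, which proves the
last sentence.
\end{proof}

\subsection{A Two-Parameter Family of Mechanisms}
Fix $\varepsilon>0$. Approximate each agent's type by a finitely valued
function of it, called her \emph{natural label}, with total expected
$\ell_1$ error at most $\varepsilon$. Let $f$ be its distribution. Let
$X^\circ$ map each label profile to a feasible outcome that is efficient for
the approximating types. Evaluated at the natural labels, it satisfies
\begin{equation}\label{eq:benchmark}
 \E[b(X^\circ)-s(X^\circ)]\ge G-2\varepsilon,\qquad \E s(X^\circ)\le A.
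\end{equation}

For an agent with label $\ell$, let $w(\ell)$ list the probabilities that
she trades each item in $X^\circ$, when the other labels are drawn from
their distributions. If her type is $\theta$, put
$Z_\ell=\theta\cdot w(\ell)$ for a buyer and $Z_\ell=-\theta\cdot w(\ell)$
for a seller. Let $\Phi$ be the sum of the buyers' functions $\phi$, and let
$\Gamma$ be minus the sum of the sellers' functions. Then $\Phi$ is concave,
$\Gamma$ is convex, and both are bounded and nonnegative. The natural labels
are assignments of level one, so independence gives
\begin{equation}\label{eq:endpoints}
 \Phi(1)\ge\E b(X^\circ),\qquad\Gamma(1)\le\E s(X^\circ).
\end{equation}

\begin{lemma}[Thinned mechanisms]\label{lem:thinned}
For $x,y\in(0,1)$ there is a BIC, interim-IR mechanism $\cM$ with
\[
 G(\cM)=y\Phi(x)-x\Gamma(y),\qquad\Lambda(\cM)=xy\,[\Phi'(x)-\Gamma'(y)],
\]
where $\Phi'(x)$ is a supergradient and $\Gamma'(y)$ is a subgradient.
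\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:thinned}]
Apply the assignment of Lemma~\ref{lem:transport} to each report
independently, at level $x$ for buyers and level $y$ for sellers. An agent
who receives a label is \emph{active}. An agent who receives the null option
is inactive, and is given a fresh label drawn from $f$. Compute $X^\circ$ at
these labels, and execute those of its trades whose two parties are active.
This is feasible by downward closure. An active buyer with label $\ell$ pays
$yP_\ell$, and an active seller pays $xP_\ell$, each at her own prices.
Inactive agents pay nothing.

Under truthful reports, each agent's label has law $f$ and is independent of
whether she is active. An active buyer with label $\ell$ therefore obtains
the items with probabilities $yw(\ell)$, and has interim utility
$y(Z_\ell-P_\ell)$. For a seller the utility is $x(Z_\ell-P_\ell)$. Every
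report induces a lottery over these options and the null option. A truthful
report uses only the best ones, which proves BIC and interim IR.

In expectation, the buyers obtain value $y\Phi(x)$ and pay $xy\Phi'(x)$. The
sellers incur cost $x\Gamma(y)$ and receive $xy\Gamma'(y)$.
\end{proof}

It remains to choose a curve of pairs $(x,y)$ along which the Lagrangian,
divided by $xy$, is an exact derivative.

\begin{proof}[Proof of Theorem~\ref{thm:affine}(iii), sufficiency]
For $0<z<1$, put $x=z^a$ and $y=(1-\xi z)^a$, and define
\[
 \Psi(z)=z^k\,\Phi(x)+\xi^{-1}(1-\xi z)^k\,\Gamma(y).
\]
This function is locally Lipschitz. Since $a+k=1$ and $k\alpha=a$,
Lemma~\ref{lem:thinned} gives, almost everywhere,
\[
 \Psi'(z)=\frac{k\Phi(x)}x+a\Phi'(x)-\frac{k\Gamma(y)}y-a\Gamma'(y)
 =\frac{k\,[G(\cM)+\alpha\Lambda(\cM)]}{xy}\le\frac{kV_\alpha}{xy}.
\]
Concavity of $\Phi$ and $\Gamma\ge0$ give $\Psi(1-)\ge\Phi(1)$. Boundedness
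of $\Phi$ and convexity of $\Gamma$ give $\Psi(0+)\le\Gamma(1)/\xi$.
Integrate over $z$, and use \eqref{eq:benchmark}, \eqref{eq:endpoints}, and
$1/\xi=1+\kappa/\beta$. This yields
\[
 \Theta(a,\xi)\,V_\alpha\ge\Phi(1)-\frac{\Gamma(1)}\xi
 \ge G-2\varepsilon-\frac\kappa\beta A.
\]
Multiply by $\beta$ and let $\varepsilon\to0$. Since $V_\alpha\ge0$ and
$\beta\Theta(a,\xi)\le1$, inequality \eqref{eq:affine} follows.
\end{proof}

Additivity was used to make a buyer's value proportional to $y$. For XOS
buyers only a lower bound of this kind is available, and the constant
changes.

\section{Sharp Welfare for XOS and Subadditive Buyers}\label{sec:xos}
Suppose each item of a bundle $T$ is retained with probability $y$. An XOS
buyer keeps expected value at least $yb_i(T)$, as the additive function
attaining $b_i(T)$ shows. A subadditive buyer keeps at least $b_i(T)/2$
whenever the retained set and its complement have the same law. We use these
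two bounds to analyze the reserve auction at virtual costs.

\subsection{Virtual Costs as Reserves}
\begin{proposition}[Virtual-cost auction]\label{prop:xos}
Let $\rho=1-1/e$ for XOS buyers and $\rho=1/2$ for subadditive buyers. For
every downward-closed market and every grid, some dominant WBB mechanism has
gains at least $\rho\hat G-(1-\rho)\hat A$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:xos}]
\emph{Mechanism.}
Let $S_j(t)$ be the left-continuous ascending quantile function of
$\hat s_j$, with $S_j(0)=0$. On the interval where it is finite, let $K_j$
be the greatest convex minorant of $tS_j(t)$. This is a nondecreasing
piecewise-linear function. Its vertices lie at zero or at right endpoints of
quantile intervals of support points, and $K_j(t)=tS_j(t)$ at each vertex.

Round seller $j$'s report up to a finite support point of $\hat s_j$, and
let $p_j$ be the slope of $K_j$ on that point's quantile interval. Put
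$p_j=\infty$ if there is no such point. These are the ironed virtual costs
of~\cite{Mye81}. The reserve auction at $p$ is dominant.

Given the other reports, item $j$ is sold on a quantile interval $(0,t^*]$.
Here $t^*$ is a vertex, because the sale depends only on the slope. The
expected threshold receipt is $t^*S_j(t^*)=K_j(t^*)$, which equals the
expectation of $p_j$ over the event of a sale. Total expected receipts thus
equal $\E p(X)$. By Lemma~\ref{lem:auction}(a), the mechanism is WBB.
Receipts cover costs, so its gains are at least $\E H(b,p)$.

\emph{Comparison with first best.}
Fix $y\in(0,1)$, with $y=1/2$ in the subadditive case. Draw independent
uniform quantiles $t_j$, and activate each seller independently with
probability $y$. Put $t'_j=yt_j$ for an active seller and
$t'_j=y+(1-y)t_j$ otherwise. The $t'_j$ are independent and uniform, so we
may use them to generate $p$.

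Let $X^*$ be the outcome selected at reserves $S_j(t_j)$. Given $b$ and
$t_{-j}$, it sells item $j$ on an interval $t_j\in(0,\theta_j]$. Restrict
$X^*$ to active sellers. Item $j$ contributes to the expected price of this
outcome, under $p$, the amount
\[
 y\int_0^{\theta_j}K_j'(yt)\dd t=K_j(y\theta_j)\le y\theta_jS_j(y\theta_j).
\]
The restricted outcome is feasible. The retention bounds therefore give
\[
 \frac{\E H(b,p)}y\ge\E b(X^*)-\sum_j\E[\theta_jS_j(y\theta_j)].
\]
For XOS buyers, integrate over $y\in(1/e,1)$, where $\int\dd y/y=1$. For
subadditive buyers, multiply by $1/2$ and use
$\frac12\theta S_j(\theta/2)\le\int_0^\theta S_j$. In both cases,
\[
 \E H(b,p)\ge\rho\,\E b(X^*)-\sum_j\E\int_0^{\theta_j}S_j(t)\dd t
 =\rho\hat G-(1-\rho)\E\hat s(X^*).
\]
Finally, $\E\hat s(X^*)\le\hat A$.
\end{proof}

\subsection{Sellers with Several Items}
A multidimensional seller has no explicit virtual costs. For finite priors,
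linear programming duality supplies a substitute, as
in~\cite{BCWZ17,BCWWX26}.

\begin{proposition}[Additive sellers]\label{prop:multi}
Let all priors be finite, and let each seller have additive, arbitrarily
correlated costs for several items. In every downward-closed market,
$W_{\SB}\ge\rho W_{\FB}$, with $\rho$ as in Proposition~\ref{prop:xos}.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:multi}]
Fix $\alpha>0$, and let $R$ denote total seller receipts. In the linear
program for $V_\alpha$, dualize only the sellers' BIC and IR constraints,
using optimal multipliers. Let $\Sigma$ be the weighted sum of their slacks.
Then $V_\alpha$ is the maximum of $G(\cM)+\alpha\Lambda(\cM)+\Sigma$ over
rules that satisfy the buyers' constraints. Receipts are now free variables,
so their coefficients vanish. Consequently
\[
 \E[s(X)+\alpha R]-\Sigma=(1+\alpha)\E p(X)
\]
for all rules, where each $p_j$ is a real function of the type of item $j$'s
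owner.

The reserve auction at $p$ satisfies the buyers' constraints and collects at
least $p(X)$. Hence $V_\alpha\ge\E H(b,p)$. On the other hand, any rule that
satisfies the sellers' constraints has $\Sigma\ge0$ and $\E s(X)\le\E R$, so
it has $\E p(X)\le\E R$. Every such rule therefore gives
$V_\alpha\ge\E[b(X)-R]$.

Use the construction of Lemma~\ref{lem:thinned} on the seller side only.
Natural labels are the types themselves, $X^\circ$ is first best, and all
buyers are active with their natural labels. The sellers' constraints hold,
and $\E R=y\Gamma'(y)$. Thus
\[
 V_\alpha/y\ge\E b(X^\circ)-\Gamma'(y)
\]
for all $y\in(0,1)$ in the XOS case, and for $y=1/2$ in the subadditive
case. Both $\int_{1/e}^1\Gamma'$ and $\frac12\Gamma'(1/2)$ are at most
$\Gamma(1)\le\E s(X^\circ)$. As before,
$V_\alpha\ge\rho\E b(X^\circ)-\E s(X^\circ)\ge\rho G-(1-\rho)A$. The proof
of Lemma~\ref{lem:duality} applies unchanged to these sellers and gives the
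claim.
\end{proof}

All the lower bounds are now in place. Those of this section and the
previous one lie below $\rU$, so no single-item bilateral instance can show
that they are sharp.

\section{Extremal Markets}\label{sec:upper}
We assemble large markets from the power-law quantiles of~\cite{LQW26b}. For
$p,r\in(0,1)$, these are
\[
 B(q)=\min\{1,(r/q)^{1/a}\},\qquad S_p(t)=\bigl(1-(p/t)^{1/a}\bigr)_+.
\]
In this section $p$ is the probability of a zero cost. Both functions are
Lipschitz, and their scores are $\ind_{\{q<r\}}$ and $\ind_{\{t>p\}}$ almost
everywhere. The seller's mean is $\mu(p)=1-(p-ap^{1/a})/k$. Substitution
gives, for $0<w<1$,
\begin{equation}\label{eq:mean}
 \frac{w-\mu(p)}p=\frac{1-(1-w)^k}k\qquad\text{when }p=(1-w)^a.
\end{equation}

\subsection{Block Markets}
Let $\kappa>0$, so that $\xi<1$. Take $n$ buyers with independent uniform
quantiles $q_i$, and $n$ blocks of $N=n^4$ sellers each. Block $l$ has
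parameters
\[
 d_l=B(l/n),\qquad\lambda_l\in[d_l,1],\qquad
 p_l=(1-\xi d_l/\lambda_l)^a\ge1-\xi.
\]
Its sellers have independent costs $\lambda_lS_{p_l}(t_j)/(Np_l)$. Let
$y_l(T)$ be the fraction of block $l$ contained in a bundle $T$. A buyer of
quantile $q$ has the valuation
\[
 b_q(T)=\max_l\varphi_l(q,y_l(T)),\qquad
 \varphi_l(q,y)=\frac{B(q)\min\{y,p_l\}+\min\{B(q),\lambda_l\}(y-p_l)_+}{p_l}.
\]
We make two choices of $\lambda_l$.
\begin{itemize}
\item \emph{Additive market.} Take $\lambda_l=1$, and require each buyer's
bundle to lie within one block. This constraint is downward closed. On
feasible bundles, $b_q$ agrees with the additive valuation that gives each
item of block $l$ the value $B(q)/(Np_l)$.
\item \emph{XOS market.} Take $\lambda_l=d_l$, and allow every outcome. Each
$\varphi_l$ is concave and nondecreasing in $y$ and vanishes at zero. It
therefore defines an XOS function of $T$, and the maximum $b_q$ is XOS too.
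\end{itemize}

\begin{lemma}[Block estimates]\label{lem:blocks}
Let $\psi(z)=1-(1-\xi z)^k$. As $n\to\infty$ with $a,r,\beta,\kappa$ fixed,
both markets satisfy
\[
 kV_\alpha\le nr+O(1),\qquad
 k(\beta G-\kappa A)\ge(\beta+\kappa)\sum_l\lambda_l\psi(d_l/\lambda_l)
 -O(\sqrt n).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
\emph{Lagrangian.}
By \eqref{eq:rent} and Lemma~\ref{lem:score}, $kV_\alpha$ is at most the
expected maximum, over feasible outcomes, of the buyers' scores minus the
scores of the items sold. Fix a buyer and a bundle $T$. For almost every
$q$, the score of $b_q(T)$ equals that of $\varphi_l(q,y)$, where $l$
attains the maximum and $y=y_l(T)$. The function $\min\{B(q),\lambda_l\}$
first equals $\lambda_l$ and is then proportional to $q^{-1/a}$, so its
score is $\lambda_l$ or zero. The buyer's score is thus at most
\[
 \ind_{\{q<r\}}+\lambda_l(y-p_l)_+/p_l.
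\]
Let $\hat p_l$ be the realized fraction of zero-cost sellers in block $l$.
Seller scores are nonnegative, and those in $T$ sum to at least
$\lambda_l(y-\hat p_l)_+/p_l$. The buyer's net contribution is therefore at
most $\ind_{\{q<r\}}+\sum_l|\hat p_l-p_l|/p_l$. Since
$\E|\hat p_l-p_l|\le N^{-1/2}=n^{-2}$, summing over buyers gives
$kV_\alpha\le nr+1/(1-\xi)$.

\emph{First best.}
Give all of block $l$ to the buyer with the $l$th smallest quantile
$q_{(l)}$. Since $\lambda_l\ge d_l$, her value is at least
$\min\{B(q_{(l)}),d_l\}/p_l$. We have $\E|q_{(l)}-l/n|=O(n^{-1/2})$
uniformly in $l$, and $B$ is Lipschitz. Hence
\[
 A+G\ge\sum_l\frac{d_l}{p_l}-O(\sqrt n),\qquad
 A=\sum_l\frac{\lambda_l\mu(p_l)}{p_l}.
\]
Write $\beta G-\kappa A=(\beta+\kappa)[\xi(A+G)-A]$, and apply
\eqref{eq:mean} to block $l$ with $w=\xi d_l/\lambda_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}(iii), necessity]
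Suppose \eqref{eq:affine} holds for all additive markets, and first let
$\kappa>0$. Apply it to the additive block market, divide by $n$, and let
$n\to\infty$. Lemma~\ref{lem:blocks} gives
\[
 r\ge(\beta+\kappa)\E\psi(B)
 =\beta k\int_0^1(1-\xi z)^{-a}\min\{1,rz^{-a}\}\dd z,
\]
because $\Prb(B>z)=\min\{1,rz^{-a}\}$ for $z<1$. Divide by $r$ and let
$r\downarrow0$. Monotone convergence yields $\beta\Theta(a,\xi)\le1$.

If $\kappa=0$, then \eqref{eq:affine} also holds for every positive
$\kappa$. Letting $\kappa\downarrow0$ in the preceding conclusion gives
$\beta\Theta(a,1)\le1$.
\end{proof}

\subsection{Sharp Welfare Ratios}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i) and (ii), Proposition~\ref{prop:inputs}(a) and \eqref{eq:ray} supply
the premises of Theorem~\ref{thm:affine} at every $\alpha>0$, with
$(\beta,\kappa)=(\rho,1-\rho)$ and $\rho=\rM$ or $\rU$. That theorem and
Lemma~\ref{lem:duality} give the lower bounds, also for dominant mechanisms.
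Both classes contain the corresponding bilateral instances, so the bounds
are sharp.

For (iii), the choice $(\beta,\kappa)=(\rho,1-\rho)$ gives $\xi=\rho$. By
\eqref{eq:ray} and Theorem~\ref{thm:affine}(iii), the ratio $\rho$ holds in
all additive markets exactly when \eqref{eq:rhoA} does.

The lower bounds in (iv) and (v) follow from Proposition~\ref{prop:xos} and
\eqref{eq:rounding}. It remains to match them in ordinary markets.

\emph{XOS buyers.}
Suppose a ratio $\rho\in(0,1)$ holds in all ordinary XOS markets. By
\eqref{eq:ray} and Lemma~\ref{lem:blocks} with $\lambda_l=d_l$,
\[
 r\ge\bigl[1-(1-\rho)^k\bigr]\E B.
\]
As $r\downarrow0$, the quotient $\E B/r$ tends to
$\int_0^1z^{-a}\dd z=1/k$. Thus $[1-(1-\rho)^k]/k\le1$ for all $k\in(0,1)$.
Letting $k\downarrow0$ gives $-\log(1-\rho)\le1$, that is, $\rho\le1-1/e$.

\emph{Subadditive buyers.}
We use a holdout market in the spirit of Mailath and
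Postlewaite~\cite{MP90}. There are $N\ge2$ sellers with independent costs
$S_p(t_j)/[N(1-p)]$. One buyer has known value $2$ for the set of all items
and $1$ for every other nonempty bundle. This valuation is subadditive, and
$W_{\FB}\ge2$. If $\hat p$ is the realized fraction of zero-cost sellers,
the score bound gives
\[
 kV_\alpha\le\E\max\Bigl\{1,\ 2-\frac{1-\hat p}{1-p}\Bigr\}
 \le1+\frac{N^{-1/2}}{1-p}.
\]
Also $A=\mu(p)/(1-p)\le1-p^{1/a}$ and $W_{\SB}\le A+V_\alpha$. Let
$N\to\infty$, then $p\uparrow1$, and then $a\downarrow0$. The bound on
$W_{\SB}$ tends to one, so the infimum is at most $1/2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The bilateral welfare constants survive arbitrary downward-closed
constraints when buyers are scalar and unit-demand. The unrestricted
constant also survives multidimensional values when items are substitutes.
It does not survive in constrained additive markets, although the bilateral
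ratio for gains does. The sharp welfare ratio there is $\rA$, and it falls
further to $1-1/e$ and $1/2$ for XOS and subadditive buyers.

Three intermediate cases are not settled here. For unit-demand buyers with
both item-dependent values and general downward-closed constraints, our
results place the ratio in $[\rA,\rU]$. For submodular buyers in ordinary
markets, they place it in $[1-1/e,\rU]$. We also do not know whether
gross-substitutes markets retain $\rU$ when sellers own several items.

\appendix
\section{Enclosure of the Additive Constant}\label{app:constant}
We prove $.79<\rA<.8$. Expanding $(1-\rho z)^{-a}$ and integrating term by
term gives
\[
 \Theta(a,\rho)=\sum_{n\ge0}e_n\rho^n,\qquad e_0=1,\qquad
 e_{n+1}=e_n\,\frac{n^2+n+ak}{(n+1)(n+1+k)}.
\]
All coefficients are positive. For each $a$, the left side
$\rho\Theta(a,\rho)$ of \eqref{eq:rhoA} is thus continuous and increasing in
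$\rho$.

\paragraph{Upper bound.}
At $a=.6$ and $\rho=.8$, the terms with $1\le n\le12$ are at least
\[
 .1371,\ .0512,\ .0250,\ .0139,\ .0083,\ .0052,\
 .0034,\ .0023,\ .0015,\ .0010,\ .0007,\ .0005.
\]
These numbers sum to $.2501$. Hence $.8\,\Theta(.6,.8)>1$, and $\rA<.8$.

\paragraph{Lower bound.}
For every $a\in(0,1)$,
\[
 e_1=\frac{a(1-a)}{2-a}\le3-2\sqrt2<.172,\qquad
 e_2=\frac{a-a^3}{6-2a}<.081.
\]
The second bound follows from $1.162a-a^3\le2(1.162/3)^{3/2}<.486$. The
recurrence shows that $ne_n$ is nonincreasing for $n\ge1$, because
$ak\le nk$. Thus $e_n\le.162/n$ for $n\ge2$, and
\[
 \rho\,\Theta(a,\rho)\le
 \rho\bigl[1+.172\rho+.162\bigl(-\log(1-\rho)-\rho\bigr)\bigr].
\]
The right side is continuous, does not depend on $a$, and is below $.997$ at
$\rho=.79$. Hence $\rA>.79$.

\end{document}
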